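\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dtau}{\,\mathrm{d}\tau}

\begin{document}

\title[Principal solutions of half-linear equations]{An integral test for principal solutions of half-linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and $q=p/(p-1)$, and suppose that the equation
$$\big(r(t)|x'|^{p-2}x'\big)'+c(t)|x|^{p-2}x=0$$
is nonoscillatory. We prove that a nontrivial solution $x$ is principal if and only if
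$$\int^\infty\frac{\big(1+r|x||x'|^{p-1}\big)^{q-2}}{r^{q-1}|x|^{q}}\dt=\infty,$$
and also if and only if $x/y\to0$ for every solution $y$ which is not a multiple of $x$. No condition is imposed on the sign of $c$, on the zeros of $x'$, or on the behavior of the coefficients at infinity. This solves the problem of the integral characterization of principal solutions, which goes back to Došlý and Elbert. Up to bounded factors, the above integrand is the only continuous function of $(r,x,x')$ with this property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_int}
Fix $1<p<\infty$, let $q:=p/(p-1)$, and put $\Phi(s):=|s|^{p-2}s$. Given continuous functions $r>0$ and $c$ on $[a,\infty)$, consider the \emph{half-linear} equation
\begin{equation}\label{eq}
\big(r(t)\Phi(x')\big)'+c(t)\Phi(x)=0,
\end{equation}
that is, the one-dimensional $p$-Laplace equation with a potential. It is called \emph{nonoscillatory} if it has a solution which is positive near infinity. In that case one solution is distinguished by its minimal growth. The following definition is due to Mirzov \cite{Mi} and to Elbert and Kusano \cite{EK}, who also proved that such a solution exists.

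\begin{definition}\label{def_princ}
A nontrivial solution $x$ of a nonoscillatory equation \eqref{eq} is \emph{principal} if $x'/x<y'/y$ near infinity for every solution $y$ which is not a multiple of $x$.
\end{definition}

The definition compares $x$ with all other solutions. In the linear case, it has been known since the work of Leighton and Morse \cite{LM} that minimal growth can be read off from $x$ alone.

\begin{theorem}[{see \cite[Chapter XI, Section 6]{Ha}}]\label{thm_lin}
Let $p=2$, and let $x$ be a nontrivial solution of a nonoscillatory equation \eqref{eq}. Each of the following conditions is necessary and sufficient for $x$ to be principal.
\begin{enumerate}
\item[(a)] $\int^\infty r^{-1}x^{-2}\dt=\infty$.
\item[(b)] $x/y\to0$ for every solution $y$ which is not a multiple of $x$.
\end{enumerate}
\end{theorem}

The proof rests on the constancy of the Wronskian, which is lost when $p\ne2$. Došlý and Elbert took up the problem of extending (a) to \eqref{eq}, and obtained one implication in each range of $p$.

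\begin{theorem}[{\cite{DE}, see also \cite[Section 4.2]{DR}}]\label{thm_DE}
Let $x$ be a solution of a nonoscillatory equation \eqref{eq} with $x'\neq0$ near infinity, and let
\begin{equation}\label{eq_Q}
Q[x]:=\int^\infty\frac{\mathrm{d}t}{r\,x^2|x'|^{p-2}}\,.
\end{equation}
\begin{enumerate}
\item[(a)] If $p\le2$ and $Q[x]=\infty$, then $x$ is principal.
\item[(b)] If $p\ge2$ and $x$ is principal, then $Q[x]=\infty$.
\end{enumerate}
\end{theorem}

The converse implications hold for the \emph{regular} equations of Došlý and Řezníčková \cite{DRez}, but not in general. Integral and limit characterizations under additional hypotheses, typically including a sign condition on $c$, were obtained by Cecchi, Došlá and Marini \cite{CDM05,CDM07} and by Došlá and Došlý \cite{DD}. Fišnarová and Mařík \cite{FM} embedded \eqref{eq_Q} in a one-parameter family of integrals, which was studied further in \cite{CDDM}. As far as we know, for no $p\neq2$ has a test been found which is both necessary and sufficient for all nonoscillatory equations.

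The simplest equation already shows what is missing from \eqref{eq_Q}.

\begin{example}\label{ex_const}
Let $c=0$. The solutions are $k_1+k_2\int_a^tr^{1-q}\ds$, so $x=1$ is principal exactly when $\int^\infty r^{1-q}\dt=\infty$. On the other hand, the integrand of $Q[1]$ is identically $0$ if $p<2$ and identically $\infty$ if $p>2$, whatever $r$ may be.
\end{example}

Our purpose is to extend both parts of Theorem~\ref{thm_lin} to every nonoscillatory equation \eqref{eq}. We show that the right integral is
\begin{equation}\label{eq_I}
I[x]:=\int^\infty F_p(r,|x|,x')\dt,\qquad
F_p(r,x,\xi):=\frac{\big(1+rx|\xi|^{p-1}\big)^{q-2}}{r^{q-1}x^{q}}\,.
\end{equation}
Where $r|x||x'|^{p-1}$ is large, the integrand is comparable to that of \eqref{eq_Q}. Where it is small, the integrand is comparable to $r^{1-q}|x|^{-q}$, in agreement with Example~\ref{ex_const}. Although \eqref{eq} is homogeneous, $F_p$ is not homogeneous in $(x,\xi)$ for $p\ne2$. We prove that this cannot be avoided.

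Section~\ref{sec_pre} recalls the Riccati substitution and an elementary inequality. In Section~\ref{sec_pairs} we estimate a substitute for the Wronskian of two positive solutions. The characterization is proved in Section~\ref{sec_main}, together with a two-sided version of the formula of reduction of order. Section~\ref{sec_opt} shows that the integrand $F_p$ is essentially unique. In Section~\ref{sec_pert} we apply the test to nonnegative perturbations of an arbitrary nonoscillatory equation.

\section{Preliminaries}\label{sec_pre}
We write $\Psi(s):=|s|^{q-2}s$ for the inverse of $\Phi$, and set
$$\alpha:=\min\{1,q-1\},\qquad\beta:=\max\{1,q-1\}.$$
The identities $pq=p+q$ and $(p-1)(q-1)=1$ will be used without comment.

A \emph{solution} of \eqref{eq} is a function $x\in C^1$ with $r\Phi(x')\in C^1$ which satisfies the equation. We need the following standard facts, which can be found in \cite[Chapters 1 and 2]{DR}. The initial value problem has a unique solution, defined on all of $[a,\infty)$. If \eqref{eq} is nonoscillatory, then no nontrivial solution has zeros near infinity. On an interval where $x\ne0$, the function $w_x:=r\Phi(x'/x)$ solves the Riccati equation
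\begin{equation}\label{eq_ric}
\mathcal{R}[w]:=w'+c+(p-1)r^{1-q}|w|^q=0.
\end{equation}
Conversely, a solution $w$ of \eqref{eq_ric} equals $w_x$ for the positive solution $x=\exp\int\Psi(w/r)$. Since $|w|^q$ is locally Lipschitz, distinct solutions of \eqref{eq_ric} do not meet. Thus, if two solutions $x,y$ are positive on an interval and are not proportional, then $w_y-w_x$ has no zeros there.

\begin{theorem}[{\cite[Section 2.2]{DR}}]\label{thm_ric}
Equation \eqref{eq} is nonoscillatory if and only if some $C^1$ function $w$ satisfies $\mathcal{R}[w]\le0$ near infinity.
\end{theorem}

For $v,G\in\R$ let
\begin{align*}
H(v,G)&:=(p-1)\big(|G+v|^q-|G|^q-q\Psi(G)v\big),\\
K(v,G)&:=\Psi(G+v)-\Psi(G).
\end{align*}
The next inequality is well known. In criticality theory it underlies the simplified energy of Pinchover, Tertikas and Tintarev \cite{PTT}.

\begin{lemma}\label{lem_H}
There is $A=A(p)\ge1$ such that for all $v\ne0$ and $G\in\R$ both quotients
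$$\frac{H(v,G)}{v^2(|v|+|G|)^{q-2}}\,,\qquad\frac{vK(v,G)}{v^2(|v|+|G|)^{q-2}}$$
belong to $[A^{-1},A]$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $|v|+|G|=1$. Where $v\ne0$ the quotients are continuous, and they are positive because $|s|^q$ is strictly convex. If $v\to0$, then $|G|\to1$, and by Taylor's formula they tend to $q/2$ and $q-1$ respectively. Hence they extend to positive continuous functions on a compact set.
\end{proof}

The constant $A$ keeps this meaning in the rest of the paper.

\section{Pairs of positive solutions}\label{sec_pairs}
Let $x$ be a solution of \eqref{eq} which is positive on a half-line. On that half-line we define
\begin{equation}\label{eq_mG}
m:=r^{1-q}x^{-q},\qquad G:=x^pw_x=rx\Phi(x'),
\end{equation}
and, for $\lambda>0$ and $s\le t\le\infty$,
$$e_\lambda:=\lambda\, m\,(\lambda+|G|)^{q-2},\qquad J_x(\lambda;s,t):=\int_s^te_\lambda(\tau)\dtau.$$
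Thus $e_1=F_p(r,x,x')$. We have
\begin{equation}\label{eq_el}
\frac{\partial\log e_\lambda}{\partial\log\lambda}=1+(q-2)\frac{\lambda}{\lambda+|G|}\in[\alpha,\beta],
\end{equation}
and therefore
\begin{equation}\label{eq_scale}
\Big(\frac\mu\lambda\Big)^{\alpha}e_\lambda\le e_\mu\le\Big(\frac\mu\lambda\Big)^{\beta}e_\lambda\qquad\text{for }0<\lambda\le\mu.
\end{equation}

\begin{remark}\label{rem_scale}
By \eqref{eq_scale}, $J_x(\lambda;s,\infty)$ is finite for one value of $\lambda$ if and only if it is finite for all of them, that is, if and only if $I[x]<\infty$. Moreover, $F_p(r,kx,kx')=e_{k^{-p}}$ for $k>0$. So the convergence of $I[x]$ does not depend on the normalization of $x$.
\end{remark}

The role of the Wronskian will be played by the function $x^p(w_y-w_x)$. It satisfies the \emph{modified Riccati equation}, a familiar tool in half-linear oscillation theory (see for instance \cite{DL,FM}). We include the computation.

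\begin{lemma}\label{lem_mod}
Let $w\in C^1$ and $v:=x^p(w-w_x)$. Then
\begin{equation}\label{eq_mod}
x^p\,\mathcal{R}[w]=v'+mH(v,G).
\end{equation}
Suppose in addition that $w=w_y$, where $y$ is a positive solution of \eqref{eq} which is not a multiple of $x$. Then $v$ is decreasing and has no zeros, and
\begin{equation}\label{eq_ratio}
A^{-2}\le\frac{\big(\log(y/x)\big)'}{-\big(\log|v|\big)'}\le A^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $w_x=x^{-p}G$, $w=x^{-p}(G+v)$, and
$$x'/x=r^{1-q}\Psi(w_x)=m\Psi(G).$$
Since $\mathcal{R}[w_x]=0$, it follows that
\begin{align*}
v'&=p\frac{x'}{x}v+x^p(w'-w_x')\\
&=pm\Psi(G)v+x^p\mathcal{R}[w]-(p-1)m\big(|G+v|^q-|G|^q\big).
\end{align*}
This is \eqref{eq_mod}, because $p=(p-1)q$.

If $w=w_y$, then $v$ has no zeros, and $v'=-mH(v,G)<0$. Also $y'/y=m\Psi(G+v)$, so that $(\log(y/x))'=mK(v,G)$. The quotient in \eqref{eq_ratio} thus equals $vK(v,G)/H(v,G)$, and Lemma~\ref{lem_H} applies.
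\end{proof}

The following lemma is the key to all our results. It says that the time during which $|v|$ can stay above a level $\lambda$ is bounded by a constant depending only on $p$, provided that time is measured by $e_\lambda\dt$. The time needed to pass between $\lambda$ and $2\lambda$ is bounded below in the same way. We never need to know which of $|v|$ and $|G|$ is larger.

\begin{lemma}\label{lem_key}
Let $v\in C^1[s,t]$ and $\lambda>0$.
\begin{enumerate}
\item If $v'+mH(v,G)\le0$ and $|v|\ge\lambda$ on $[s,t]$, then
$$J_x(\lambda;s,t)\le A/\alpha.$$
\item If $v'+mH(v,G)=0$ and $\lambda\le|v|\le2\lambda$ on $[s,t]$, then
$$\Big|\log\frac{v(t)}{v(s)}\Big|\le2^\beta A\,J_x(\lambda;s,t).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_H},
\begin{equation}\label{eq_mH}
A^{-1}|v|\,e_{|v|}\le mH(v,G)\le A|v|\,e_{|v|}.
\end{equation}

1. From \eqref{eq_mH} and \eqref{eq_scale} we get $-v'\ge A^{-1}|v|\,(|v|/\lambda)^\alpha e_\lambda$. The function $|v|$ is monotone, since $v$ is decreasing and has constant sign. Hence
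$$J_x(\lambda;s,t)\le A\lambda^\alpha\int_s^t\frac{|v'|}{|v|^{1+\alpha}}\dtau\le A\lambda^\alpha\int_\lambda^\infty\frac{\mathrm{d}u}{u^{1+\alpha}}=\frac A\alpha\,.$$

2. By \eqref{eq_mH} and \eqref{eq_scale}, $|v'/v|\le Ae_{|v|}\le2^\beta Ae_\lambda$. It remains to integrate over $[s,t]$.
\end{proof}

\section{The main result}\label{sec_main}
We can now prove the half-linear version of Theorem~\ref{thm_lin}.

\begin{theorem}\label{thm_main}
Let $1<p<\infty$, let \eqref{eq} be nonoscillatory, and let $x$ be a nontrivial solution. The following are equivalent.
\begin{enumerate}
\item[(a)] The solution $x$ is principal.
\item[(b)] $\displaystyle\int^\infty\frac{\big(1+r|x||x'|^{p-1}\big)^{q-2}}{r^{q-1}|x|^{q}}\dt=\infty$.
\item[(c)] $\lim_{t\to\infty}|x|^p(w_y-w_x)=0$ for every solution $y$ which is not a multiple of $x$.
\item[(d)] $\lim_{t\to\infty}x/y=0$ for every solution $y$ which is not a multiple of $x$.
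\end{enumerate}
\end{theorem}

\begin{proof}
None of the statements is affected by a change of sign of $x$ or $y$. So we take these solutions to be positive near infinity.

(a)$\Rightarrow$(b). Suppose that $I[x]<\infty$. Choose $T$ so large that $x>0$ on $[T,\infty)$ and
$$2^\beta A\,J_x(1;T,\infty)<\log2.$$
Let $w$ be the solution of \eqref{eq_ric} with $w(T)=w_x(T)-x(T)^{-p}$, on its maximal interval of existence $[T,T^*)$. The function $v=x^p(w-w_x)$ satisfies $v(T)=-1$, and it decreases by \eqref{eq_mod}. By part 2 of Lemma~\ref{lem_key} with $\lambda=1$, it never reaches $-2$. Consequently, $w$ is bounded on bounded subsets of $[T,T^*)$, and so $T^*=\infty$. Thus $w=w_y$ for a solution $y$ which is positive on $[T,\infty)$ and satisfies $y'/y<x'/x$ there. Hence $x$ is not principal.

(b)$\Rightarrow$(c). Let $x,y>0$ on $[T,\infty)$, and let $v=x^p(w_y-w_x)$. If $\lambda:=\inf_{[T,\infty)}|v|$ were positive, part 1 of Lemma~\ref{lem_key} would give $J_x(\lambda;T,\infty)\le A/\alpha$. By Remark~\ref{rem_scale} this contradicts (b). So $\inf|v|=0$. As $v$ is decreasing and has no zeros, it is positive and tends to $0$.

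(c)$\Rightarrow$(d). The function $v=x^p(w_y-w_x)$ decreases to $0$, so $-\log v$ increases to $\infty$. By \eqref{eq_ratio}, $\log(y/x)\to\infty$.

(d)$\Rightarrow$(a). The difference $y'/y-x'/x$ has no zeros near infinity. If it were negative, then $y/x$ would decrease, contrary to (d).
\end{proof}

The relation between our test and Theorem~\ref{thm_DE} is as follows. We read $|x'|^{2-p}$ at a zero of $x'$ as $0$, $1$ or $\infty$, according as $p<2$, $p=2$ or $p>2$.

\begin{corollary}\label{cor_minmax}
Let $x$ be a nontrivial solution of a nonoscillatory equation \eqref{eq}.
\begin{enumerate}
\item If $p\le2$, then $x$ is principal if and only if at least one of the integrals $Q[x]$ and $\int^\infty r^{1-q}|x|^{-q}\dt$ diverges.
\item If $p\ge2$, then $x$ is principal if and only if
$$\int^\infty\min\Big\{\frac1{r\,x^2|x'|^{p-2}}\,,\ \frac1{r^{q-1}|x|^q}\Big\}\dt=\infty.$$
\item If $\liminf_{t\to\infty}r|x||x'|^{p-1}>0$, then for every $p$ the solution $x$ is principal if and only if $Q[x]=\infty$.
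\end{enumerate}
\end{corollary}

\begin{proof}
The integrand of $Q[x]$ equals $m|G|^{q-2}$. Up to factors depending only on $p$, the function $(1+|G|)^{q-2}$ equals $\max\{1,|G|^{q-2}\}$ if $q\ge2$, and $\min\{1,|G|^{q-2}\}$ if $q\le2$. If $|G|$ is bounded away from zero, it is comparable to $|G|^{q-2}$.
\end{proof}

For $p=2$, one solution determines the others by a quadrature. The next theorem is a substitute for this formula. It determines the difference $w_y-w_x$, up to a factor depending only on $p$, from either one of the two solutions.

\begin{theorem}\label{thm_red}
Let $x$ be a principal and $y$ a nonprincipal solution of \eqref{eq}, both positive on $[T,\infty)$. Put
$$v:=x^p(w_y-w_x),\qquad V:=y^p(w_y-w_x).$$
Then $v$ decreases to $0$, $V$ increases to $\infty$, and
\begin{equation}\label{eq_red}
\frac{\log2}{2^\beta A}\le J_y\big(V(t);t,\infty\big)\le\frac A\alpha\qquad\text{for all }t\ge T.
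\end{equation}
The same bounds hold for $J_x\big(v(t);T,t\big)$ as soon as $v(t)\le v(T)/2$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_mod} and Theorem~\ref{thm_main}, $v$ decreases to $0$. Fix $t$ and let $\lambda=v(t)$. Then $v\ge\lambda$ on $[T,t]$, and part 1 of Lemma~\ref{lem_key} gives the upper bound for $J_x$. If $v(T)\ge2\lambda$, then $v(s)=2\lambda$ for some $s\in[T,t)$, and part 2 on $[s,t]$ gives the lower bound.

Now exchange the roles of $x$ and $y$ in Section~\ref{sec_pairs}. This replaces $v$ by $-V$, so $V$ is increasing. Since $x/y\to0$, \eqref{eq_ratio} shows that $V\to\infty$. Let $\lambda=V(t)$, and choose $s>t$ with $V(s)=2\lambda$. Part 1 of Lemma~\ref{lem_key} on $[t,t']$, with $t'\to\infty$, and part 2 on $[t,s]$ give \eqref{eq_red}.
\end{proof}

\begin{remark}
By \eqref{eq_scale}, \eqref{eq_red} means that $V(t)$ is comparable to the unique root $\lambda$ of the equation $J_y(\lambda;t,\infty)=1$. For $p=2$ the two are equal, and one recovers the classical formula $x=\mathrm{const}\cdot y\int_t^\infty r^{-1}y^{-2}\ds$.
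\end{remark}

\section{On the optimality of the integral test}\label{sec_opt}
One may ask whether a simpler integrand would serve as well as $F_p$. We show that $F_p$ is, up to a constant, the largest integrand which gives a sufficient condition. It is also, up to bounded factors, the only one which gives a characterization.

Let $\mathcal{P}:=(0,\infty)\times(0,\infty)\times\R$. In the next statement, $x$ runs over all eventually positive solutions of all equations \eqref{eq} with a given $p$.

\begin{theorem}\label{thm_uniq}
Let $F:\mathcal{P}\to[0,\infty]$ be continuous.
\begin{enumerate}
\item If $\int^\infty F(r,x,x')\dt=\infty$ always implies that $x$ is principal, then $F\le CF_p$ on $\mathcal{P}$ for some constant $C$.
\item If $\int^\infty F(r,x,x')\dt=\infty$ holds exactly when $x$ is principal, then $C^{-1}F_p\le F\le CF_p$ on $\mathcal{P}$ for some constant $C$.
\end{enumerate}
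\end{theorem}

The proof builds equations out of pieces. A \emph{path} is a curve $(r,x,x')$ in $\mathcal{P}$, defined on a compact interval, such that $r$ and $u:=\Phi(x')$ are of class $C^1$ and are constant near each endpoint. Its \emph{cost} is $\int F_p(r,x,x')\dt$. Paths with matching endpoints can be concatenated. If a concatenation fills the half-line $[a,\infty)$, then $x$ is a positive solution of \eqref{eq} with the continuous coefficient $c:=-(ru)'/x^{p-1}$. In particular, this equation is nonoscillatory.

\begin{lemma}\label{lem_path}
Any two points of $\mathcal{P}$ are joined by paths of duration $1$ and arbitrarily small cost.
\end{lemma}

\begin{proof}
Let the points be $(r_i,x_i,\xi_i)$, $i=0,1$. We first construct $x$. Fix $u_*\in C^1[0,1]$ which equals $\Phi(\xi_i)$ near $t=i$. For small $\eta>0$ take $\chi_\eta\in C_0^\infty(0,1)$ with $0\le\chi_\eta\le1$ and $\chi_\eta=1$ on $[\eta,1-\eta]$. Set
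$$x_{\eta,\theta}(t):=x_0+\int_0^t\Psi\big((1-\chi_\eta)u_*+\theta\chi_\eta\big)\ds.$$
As $\eta\to0$, this function tends to $x_0+t\Psi(\theta)$, uniformly for $t\in[0,1]$ and bounded $\theta$. Choose $\theta_-<\theta_+$ with
$$0<x_0+\Psi(\theta_-)<x_1<x_0+\Psi(\theta_+).$$
If $\eta$ is small, then $x_{\eta,\theta}>0$ for all $\theta\in[\theta_-,\theta_+]$, and $x_{\eta,\theta_-}(1)<x_1<x_{\eta,\theta_+}(1)$. By continuity, $x_{\eta,\theta}(1)=x_1$ for some such $\theta$. We take $x:=x_{\eta,\theta}$.

The pair $(x,x')$ now ranges over a fixed compact subset of $(0,\infty)\times\R$. On this set $F_p(R,x,x')\le CR^{-\alpha}$ for $R\ge1$. Take $R$ large, and let $r=R$ on $[\varepsilon,1-\varepsilon]$. On the two remaining intervals, let $r$ pass smoothly and monotonically to the constant values $r_0$ and $r_1$. For fixed $R$, these two intervals contribute $O(\varepsilon)$ to the cost.
\end{proof}

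\begin{proof}[Proof of Theorem~\ref{thm_uniq}]
1. Suppose that there are points $P_j\in\mathcal{P}$, $j\geq1$, with $F(P_j)>4^jF_p(P_j)$. Let $\gamma_j$ be a path starting at $P_j$ along which $r$ and $x'$ are constant. We take it so short that $F>4^jF_p$ along $\gamma_j$, and that its cost $k_j>0$ is at most $2^{-j}$. By Lemma~\ref{lem_path}, we can return from the end of $\gamma_j$ to $P_j$ at a cost smaller than $k_j$.

Traverse the resulting loop $N_j$ times, where $2^{-j}\le N_jk_j\le2^{1-j}$. This costs at most $2^{2-j}$, and it contributes at least $2^j$ to the integral of $F$. Then pass from $P_j$ to $P_{j+1}$ at a cost smaller than $2^{-j}$, and continue in the same way. The total duration is infinite. We obtain a positive solution $x$ with $I[x]<\infty$ and $\int^\infty F\dt=\infty$. By Theorem~\ref{thm_main}, $x$ is not principal, contrary to the hypothesis.

2. By part 1, $F\le CF_p$. Suppose that there are points $P_j$ with $F(P_j)<4^{-j}F_p(P_j)$. Choose $\gamma_j$ as before, now with $F<4^{-j}F_p$ along it and with cost $k_j\le1$. Close it to a loop at a cost smaller than $4^{-j}k_j$, and traverse the loop $N_j$ times, where $1\le N_jk_j\le2$. This costs at least $1$, and it contributes at most $2(1+C)4^{-j}$ to the integral of $F$. Join $P_j$ to $P_{j+1}$ at a cost smaller than $2^{-j}$. The resulting solution has $I[x]=\infty$, so it is principal, while $\int^\infty F\dt<\infty$. This is again a contradiction.
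\end{proof}

\begin{corollary}
Let $p\ne2$. No continuous integrand $F:\mathcal{P}\to[0,\infty]$ which is positively homogeneous in $(x,\xi)$, of any degree, characterizes principal solutions.
\end{corollary}

\begin{proof}
We have $F_p(1,k,0)=k^{-q}$, while $F_p(1,k,k)\sim k^{-p}$ as $k\to\infty$. By Theorem~\ref{thm_uniq}, the degree would have to equal both $-q$ and $-p$.
\end{proof}

The solutions constructed above need not be monotone. The following examples show that the earlier tests fail even for solutions with $x'>0$.

\begin{example}
In the notation \eqref{eq_mG}, the integrals of \cite{DE,FM} are of the form
$$I_\theta[x]:=\int^\infty m|G|^\theta\dt,$$
with $Q=I_{q-2}$. Every pair consisting of a continuous $m>0$ and a $C^1$ function $G$ on $[1,\infty)$ comes from a positive solution of an equation \eqref{eq}. Indeed, it suffices to put
$$x:=\exp\int_1^tm\Psi(G)\ds,\qquad r:=m^{1-p}x^{-p},\qquad c:=-x^{1-p}(G/x)'.$$
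If $G>0$, then $x'>0$.

1. Let $p>2$, so that $q<2$. Take $G=\exp(t^2\sin t)$ and $m=t^{-2}(1+G)^{2-q}$. Then $I[x]=\int^\infty t^{-2}\dt<\infty$, and $x$ is not principal. Nevertheless, $I_\theta[x]=\infty$ for every $\theta\in\R$. For $\theta\ge0$ this is seen on the set where $\sin t\ge1/2$, and for $\theta<0$ on the set where $\sin t\le-1/2$.

2. Let $p<2$, so that $q>2$. For $\theta>0$ take $m=1$ and $G=e^{-t}$. For $\theta\le0$ take $m=e^{(2-q)t}$ and $G=e^t$. In both cases $I[x]=\infty$, so $x$ is principal, although $I_\theta[x]<\infty$.
\end{example}

\section{A perturbation criterion}\label{sec_pert}
Let \eqref{eq} be nonoscillatory, and let $x$ be its principal solution. After increasing $a$ and changing the sign of $x$ if necessary, we may assume that $x>0$ on $[a,\infty)$. Given a continuous function $W\ge0$, we ask whether the equation
\begin{equation}\label{eq_pert}
\big(r\Phi(y')\big)'+(c+W)\Phi(y)=0
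\end{equation}
is still nonoscillatory. Equivalently (see \cite[Section 2.1]{DR}), we ask whether for some $T$ one has the Hardy-type inequality
$$\int_T^\infty\big(r|\varphi'|^p-c|\varphi|^p\big)\dt\ge\int_T^\infty W|\varphi|^p\dt\qquad\forall\varphi\in C_0^\infty(T,\infty).$$
A description of such weights in terms of capacities is given in \cite{DP}. Our test yields a criterion which involves only integrals of $x$ and $W$. Put
$$\Lambda(t):=\int_t^\infty Wx^p\ds,\qquad
N(t):=\Lambda(t)\int_a^t\frac{\big(\Lambda(t)+rx|x'|^{p-1}\big)^{q-2}}{r^{q-1}x^q}\ds.$$
Thus $N(t)=J_x(\Lambda(t);a,t)$. We set $N(t):=0$ if $\Lambda(t)=0$, and $N(t):=\infty$ if $\Lambda(t)=\infty$.

\begin{theorem}\label{thm_pert}
Let $N^*:=\limsup_{t\to\infty}N(t)$ and $\delta:=(2^{1+\beta}\beta A)^{-1}$.
\begin{enumerate}
\item If $N^*<\delta$, then \eqref{eq_pert} is nonoscillatory.
\item If \eqref{eq_pert} is nonoscillatory, then $N^*\le A/\alpha$.
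\end{enumerate}
In particular, the equation with $\mu W$ in place of $W$ is nonoscillatory for some $\mu>0$ if and only if $N^*<\infty$, and for all $\mu>0$ if and only if $N^*=0$.
\end{theorem}

\begin{proof}
1. By \eqref{eq_scale}, for each $t>a$ there is a unique $\lambda(t)>0$ with $J_x(\lambda(t);a,t)=\delta$. At this point \eqref{eq_el} gives $0<\lambda\,\partial_\lambda J_x\le\beta\delta$. By the implicit function theorem, $\lambda$ is of class $C^1$, and
$$-\lambda'=\frac{e_\lambda}{\partial_\lambda J_x}\ge\frac{\lambda e_\lambda}{\beta\delta}=2^{1+\beta}A\lambda e_\lambda.$$
For large $t$ we have $N(t)\le\delta$, and hence $\Lambda(t)\le\lambda(t)$. So $v:=\Lambda+\lambda$ satisfies $\lambda\le v\le2\lambda$. By \eqref{eq_mH} and \eqref{eq_scale},
$$mH(v,G)\le Ave_v\le2^{1+\beta}A\lambda e_\lambda\le-\lambda'=-v'-Wx^p.$$
In view of \eqref{eq_mod}, the function $w:=w_x+x^{-p}v$ satisfies $\mathcal{R}[w]+W\le0$ near infinity. Now apply Theorem~\ref{thm_ric} to \eqref{eq_pert}.

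2. There is a solution $w$ of $\mathcal{R}[w]+W=0$ on some half-line $[T,\infty)$. By \eqref{eq_mod}, the function $v:=x^p(w-w_x)$ satisfies
\begin{equation}\label{eq_vW}
v'+mH(v,G)=-Wx^p\le0.
\end{equation}
In particular, $v$ is nonincreasing. If $v(t_0)<0$ for some $t_0$, then part 1 of Lemma~\ref{lem_key} gives $J_x(|v(t_0)|;t_0,\infty)<\infty$. Since $x$ is principal, this contradicts Theorem~\ref{thm_main}. Thus $v\ge0$, and integration of \eqref{eq_vW} yields $\Lambda\le v$ on $[T,\infty)$. Consequently, $\Lambda$ is finite and tends to $0$.

If $\Lambda(t)>0$, then $v\ge v(t)\ge\Lambda(t)$ on $[T,t]$, and Lemma~\ref{lem_key} gives
$$N(t)\le J_x(\Lambda(t);a,T)+A/\alpha.$$
By \eqref{eq_scale}, the first term on the right tends to $0$ as $t\to\infty$. This proves part 2.

Finally, by \eqref{eq_scale}, replacing $W$ by $\mu W$ multiplies $N(t)$ by a factor between $\mu^\alpha$ and $\mu^\beta$. The last assertion follows.
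\end{proof}

\begin{remark}
If $c=0$ and $\int^\infty r^{1-q}\dt=\infty$, then $x=1$ and
$$N(t)=\Big(\int_t^\infty W\ds\Big)^{q-1}\int_a^tr^{1-q}\ds.$$
This is the quantity appearing in the criteria of Hille \cite{Hi} and Muckenhoupt \cite{Mu}. The constants $\delta$ and $A/\alpha$ in Theorem~\ref{thm_pert} depend only on $p$, and not on the unperturbed equation. We do not claim that they are best possible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CDDM} M.~Cecchi, Z.~Došlá, O.~Došlý and M.~Marini, \emph{On the integral characterization of principal solutions for half-linear ODE}, Electron. J. Qual. Theory Differ. Equ. (2013), No.~12, 1--14.

\bibitem{CDM05} M.~Cecchi, Z.~Došlá and M.~Marini, \emph{Half-linear equations and characteristic properties of the principal solution}, J. Differential Equations \textbf{208} (2005), 494--507.

\bibitem{CDM07} M.~Cecchi, Z.~Došlá and M.~Marini, \emph{Limit and integral properties of principal solutions for half-linear differential equations}, Arch. Math. (Brno) \textbf{43} (2007), 75--86.

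\bibitem{DP} U.~Das and Y.~Pinchover, \emph{The space of Hardy-weights for quasilinear equations: Maz'ya-type characterization and sufficient conditions for existence of minimizers}, J. Anal. Math. (2024).

\bibitem{DD} Z.~Došlá and O.~Došlý, \emph{Principal solution of half-linear differential equation: limit and integral characterization}, Electron. J. Qual. Theory Differ. Equ., Proc. 8th Coll. QTDE (2008), No.~7, 1--14.

\bibitem{DE} O.~Došlý and Á.~Elbert, \emph{Integral characterization of the principal solution of half-linear second order differential equations}, Studia Sci. Math. Hungar. \textbf{36} (2000), 455--469.

\bibitem{DL} O.~Došlý and A.~Lomtatidze, \emph{Oscillation and nonoscillation criteria for half-linear second order differential equations}, Hiroshima Math. J. \textbf{36} (2006), 203--219.

\bibitem{DR} O.~Došlý and P.~Řehák, \emph{Half-Linear Differential Equations}, North-Holland Mathematics Studies 202, Elsevier, Amsterdam, 2005.

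\bibitem{DRez} O.~Došlý and J.~Řezníčková, \emph{Regular half-linear second order differential equations}, Arch. Math. (Brno) \textbf{39} (2003), 233--245.

\bibitem{EK} Á.~Elbert and T.~Kusano, \emph{Principal solutions of non-oscillatory half-linear differential equations}, Adv. Math. Sci. Appl. \textbf{8} (1998), 745--759.

\bibitem{FM} S.~Fišnarová and R.~Mařík, \emph{Half-linear ODE and modified Riccati equation: comparison theorems, integral characterization of principal solution}, Nonlinear Anal. \textbf{74} (2011), 6427--6433.

\bibitem{Ha} P.~Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{Hi} E.~Hille, \emph{Non-oscillation theorems}, Trans. Amer. Math. Soc. \textbf{64} (1948), 234--252.

\bibitem{LM} W.~Leighton and M.~Morse, \emph{Singular quadratic functionals}, Trans. Amer. Math. Soc. \textbf{40} (1936), 252--286.

\bibitem{Mi} J.~D.~Mirzov, \emph{Principal and nonprincipal solutions of a nonoscillatory system}, Tbiliss. Gos. Univ. Inst. Prikl. Mat. Trudy \textbf{31} (1988), 100--117.

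\bibitem{Mu} B.~Muckenhoupt, \emph{Hardy's inequality with weights}, Studia Math. \textbf{44} (1972), 31--38.

\bibitem{PTT} Y.~Pinchover, A.~Tertikas and K.~Tintarev, \emph{A Liouville-type theorem for the $p$-Laplacian with potential term}, Ann. Inst. H. Poincaré Anal. Non Linéaire \textbf{25} (2008), 357--368.

\end{thebibliography}

\end{document}
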